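\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Rigorous phases of the Gross-Neveu-Wilson model at finite flavor number\\ and the fate of its tri-critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the Gross-Neveu-Wilson Hamiltonian, with its trivial, topological and parity-broken Aoki phases, has been inferred from saddle points and numerical simulations. We derive it rigorously in two regimes of finite flavor number $N$. For many flavors, even or odd, we prove that the pseudoscalar two-point function differs from its large-$N$ value by $O(N^{-2/5})$, uniformly in the distance and across the phase boundaries. An Aoki phase therefore exists at any weak coupling $g^2$ once $N\geq C\ee^{10\pi/g^2}$, which rules out the tri-critical point reported at $N=\infty$. For $N=1$, in contrast, we prove that the three phases do meet, at a coupling $1\leq g^2\leq4$. In this case the transition at weak coupling is direct, and the pseudoscalar condensate forms exactly where the trivial and topological string orders coexist.
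\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lattice regularizations of relativistic fermions are also models of topological insulators, and this coincidence lets high-energy physics, condensed matter and statistical mechanics work on the same problems. One such problem is what repulsive interactions do to the transition between a trivial and a symmetry-protected topological (SPT) insulator. The transition may remain direct, or a phase with a broken symmetry may open in between. For Wilson fermions, this intermediate phase is the parity-broken Aoki phase~\cite{aoki}.

Bermudez, Tirrito, Rizzi, Lewenstein and Hands~\cite{gnw} posed this problem for the Wilson discretization of the Gross-Neveu model~\cite{gn}, known as the Gross-Neveu-Wilson (GNW) model. From the $N=\infty$ gap equations they obtained three phases, and estimated that these meet at a tri-critical point with $g^2\approx0.8$. Their matrix-product-state simulations for $N=1$, which extend Ref.~\cite{creutz}, gave a similar diagram. This picture has since been supported by exact diagonalization~\cite{kuno} and renormalization-group calculations~\cite{tirrito}, and the Euclidean single-flavor model has been mapped out with Grassmann tensor networks~\cite{kong}. On Euclidean lattices, the extent of the Aoki phase at weak coupling has also been discussed through expansions and anomaly matching~\cite{weak}. To our knowledge, neither the Aoki phase at weak coupling nor the meeting point of the three phases has been established for the Hamiltonian at any finite $N$.

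The closest rigorous results concern other models. Kopper, Magnen and Rivasseau proved mass generation in a cutoff Gross-Neveu theory with many flavors~\cite{kmr}. Fabbri and Goller recently proved chiral long-range order, converging to its mean-field value, for Euclidean naive and staggered fermions with large even $N$~\cite{fg}. Proofs for Nambu-Jona-Lasinio Hamiltonians rest on infrared bounds and need more than one spatial dimension~\cite{goto}. In statistical mechanics, N\'eel order is known for the uniform XXZ chain~\cite{adw}, and Aoun, Dober and Glazman determined where the transition of the isotropic Ashkin-Teller model splits in two~\cite{adg}. Their proof uses a self-dual line, which the GNW model does not have.

In this work, we show that many flavors and a single flavor behave differently. Section~\ref{sec:model} defines the model and states two theorems. In Sec.~\ref{sec:many}, we prove that the large-$N$ condensate is the true long-range order up to a uniform error. We share with Ref.~\cite{fg} the use of chessboard estimates, but replace the fermion determinant by an operator inequality, which covers Wilson fermions, continuous time and odd $N$. It follows that the Aoki phase reaches down to $g^2=O(1/\log N)$. In Sec.~\ref{sec:one}, we treat $N=1$ through correlation inequalities, and prove that the three phases meet at non-zero coupling. Section~\ref{sec:conc} lists what remains open.

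\section{The Gross-Neveu-Wilson model: Hamiltonian, condensates, and string orders}
\label{sec:model}

\subsection{Lattice Hamiltonian and mirror symmetry}

We set the Wilson parameter to one, measure energies in units of the inverse lattice spacing $1/a$, and write $u=g^2$. In the representation $\gamma^0=\sigma^x$, $\gamma^5=\sigma^y$, the two spinor components of cell $x$ become the sites $2x-1$ and $2x$ of a dimerized chain. The scalar and pseudoscalar densities are
\beq
S_x=\sum_{n=1}^N\big(c^\dagger_{2x-1,n}c_{2x,n}+{\rm H.c.}\big),\qquad
P_x=\sum_{n=1}^N\big(c^\dagger_{2x-1,n}c_{2x-1,n}-c^\dagger_{2x,n}c_{2x,n}\big).
\eeq
We take the interaction in the form used for the large-$N$ analysis of Ref.~\cite{gnw}, which for $N=1$ equals the original Gross-Neveu term. Up to a multiple of the particle number, the Hamiltonian is
\beq
\label{eq:H}
H=-\sum_{x,n}\big(c^\dagger_{2x,n}c_{2x+1,n}+{\rm H.c.}\big)-\mu\sum_xS_x-\frac{u}{4N}\sum_x\big(S_x^2+P_x^2\big),
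\eeq
with $\mu=-(1+ma)$. Parity preserves $S$ and reverses $P$.

The map $c_{2x-1,n}\to(-1)^xc_{2x-1,n}$, $c_{2x,n}\to(-1)^{x+1}c_{2x,n}$ reverses $S_x$, and preserves $P_x$ and the hopping. The mirror symmetry about $ma=-1$ observed in Ref.~\cite{gnw} is thus exact for every $N$, and we set $\mu=|1+ma|$ from now on.

\subsection{Pseudoscalar condensate for many flavors}

For a dressed mass $M$ and a pseudoscalar field $\Pi$, let $\rho=M^2+\Pi^2$. The large-$N$ effective potential is
\beq
\label{eq:V}
V(\rho,M)=\frac{\rho-2\mu M+\mu^2}{u}-\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\,\epsilon_k,\qquad \epsilon_k=\sqrt{1+\rho+2M\cos k}.
\eeq
As shown below, it has a unique minimizer $(\rho_0,M_0)$ on the set $\rho\geq M^2$. We write $\Pi_0=(\rho_0-M_0^2)^{1/2}$. The operator that corresponds to $\Pi$ is $p_x=uP_x/2N$.

Consider an antiperiodic ring of $L\in4\mathbb{N}$ cells with $L$ fermions of each flavor, and let $\av{\cdot}$ be its zero-temperature Gibbs state.

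\medskip
\noindent{\bf Theorem 1.} {\it For each $G\geq1$ there are constants $C,C'$ with the following properties.

(i) For all $N\geq1$, $0\leq\mu\leq G$ and $0<u\leq G$, all sufficiently large $L$, and all $0\leq r\leq L/4$,
\beq
\label{eq:thm1}
\big|\av{p_0p_r}-\Pi_0^2\big|\leq CN^{-2/5}.
\eeq

(ii) For every $u>0$ there is a mass $\mu_*(u)\in(0,1)$ at which $\Pi_0\geq2\pi\ee^{-2\pi/u}$. Consequently, if $u\leq G$ and $N\geq C'\ee^{10\pi/u}$, the groundstate has pseudoscalar long-range order on an interval of masses around $\mu_*(u)$.}

\subsection{String orders for a single flavor}

For $N=1$, consider the half-filled groundstate of an open chain of $L$ cells, with the origin at its center. Let $\av{\cdot}$ be any limit point as $L\to\infty$. With $Z_j=2c_j^\dagger c_j-1$, define the parities of the intra-cell and inter-cell bonds,
\beq
v_x=-Z_{2x-1}Z_{2x},\qquad d_x=-Z_{2x}Z_{2x+1},
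\eeq
and the order parameters
\beq
O_{\rm triv}=\liminf_{r\to\infty}\av{v_1\cdots v_r},\qquad
O_{\rm top}=\liminf_{r\to\infty}\av{d_0\cdots d_{r-1}},\qquad
O_{\rm A}=\liminf_{r\to\infty}\av{P_0P_r}.
\eeq
Following the usual characterization by string orders~\cite{string}, we call the groundstate trivial if $O_{\rm triv}>0=O_{\rm top}$, and topological if $O_{\rm top}>0=O_{\rm triv}$. At $u=0$ this agrees with the Zak phase. The Aoki phase is defined by $O_{\rm A}>0$. We label the rays through the origin of the $(\mu,u)$ plane by $\Delta=u/2\mu$.

\medskip
\noindent{\bf Theorem 2.} {\it Let $N=1$ and $\mu,u>0$.

(i) $O_{\rm A}>0$ if and only if $O_{\rm triv}>0$ and $O_{\rm top}>0$.

(ii) There are continuous non-increasing functions $\mu_1,\mu_2:(0,\infty)\to(0,1]$ such that, on the ray $\Delta$, $O_{\rm triv}$ vanishes for $\mu<\mu_1(\Delta)$ and is positive for $\mu>\mu_1(\Delta)$, while $O_{\rm top}$ is positive for $\mu<\mu_2(\Delta)$ and vanishes for $\mu>\mu_2(\Delta)$.

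(iii) If $\Delta\leq1$, then $\mu_1=\mu_2$ and $O_{\rm A}=0$, so the topological and trivial phases share a boundary. Moreover, $O_{\rm A}=0$ at every mass if $u<1$.

(iv) If $u>4$ and $\mu\leq1/(8\sqrt{u^2+4})$, then $O_{\rm A}>0$. In particular, $\mu_1<\mu_2$ for $\Delta>32\sqrt5$.

(v) There is a point $(\mu_{\rm t},u_{\rm t})$, with $\mu_{\rm t}>0$ and $1\leq u_{\rm t}\leq4$, every neighborhood of which contains open subsets of all three phases.}

\section{Correlated phases of the Gross-Neveu-Wilson model at finite $N$}

\subsection{Phase diagram for many flavors}
\label{sec:many}

In this subsection, $C$ and $c$ are positive constants that depend only on $G$ and may change from line to line.

\subsubsection{Convexity and the extent of the Aoki phase}

In the variables $(\rho,M)$, the potential~\eqref{eq:V} is strictly convex and grows at infinity, and the domain $\rho\geq M^2$ is convex. The minimizer is therefore unique, and it is continuous in $(\mu,u)$. Since $\epsilon_k$ is 1-Lipschitz in $(M,\Pi)$, comparison with $(M,\Pi)=(\mu,0)$ gives $|M_0-\mu|\leq u$ and $\Pi_0\leq u$. The derivatives are
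\beq
\label{eq:dV}
\partial_\rho V=\frac1u-\frac{I_0}{2},\qquad \partial_MV=-\frac{2\mu}{u}-I_1,\qquad I_l=\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\frac{\cos lk}{\epsilon_k}.
\eeq

The band $\epsilon_k$ is gapless only at $(\rho,M)=(1,\pm1)$. There $\partial_\rho V=-\infty$, so increasing $\rho$ lowers $V$. Hence the minimizer always has $\min_k\epsilon_k>0$. At $N=\infty$, the topological and trivial phases have $\Pi_0=0$, with $|M_0|<1$ and $|M_0|>1$ respectively. A common boundary point would be gapless, so they do not touch at any $u>0$. This is the Hamiltonian counterpart of the cusps in Aoki's Euclidean diagram~\cite{aoki}.

To quantify this, set $M=1$ and choose $\Pi>0$ with $I_0=2/u$. This is possible because $I_0$ decreases from $\infty$ to $0$ as $\Pi$ grows. Define $\mu_*=-uI_1/2$, which lies in $(0,1)$ since $0<-I_1<I_0$. At $\mu=\mu_*$ both derivatives~\eqref{eq:dV} vanish, so this point is the minimizer. Using $4\sin^2(k/2)\leq k^2$,
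\beq
\frac1u=\int_0^\pi\frac{\dd k}{2\pi}\frac{1}{\sqrt{\Pi_0^2+4\sin^2(k/2)}}\geq\frac1{2\pi}\,{\rm arcsinh}\frac{\pi}{\Pi_0},
\eeq
and thus $\Pi_0\geq2\pi\ee^{-2\pi/u}$. Part (ii) of Theorem 1 now follows from part (i) and the continuity of $\Pi_0$.

For small $u$, the same integral gives $\Pi_0\simeq8\ee^{-2\pi/u}$. At $u=0.8$ this is about $3\times10^{-3}$, smaller than the momentum spacing $2\pi/512$ of the lattices in Ref.~\cite{gnw}. This may explain why the Aoki phase seemed to end there.

\subsubsection{Energy cost of inhomogeneous condensates}

For real fields $M_x,\Pi_x$, let $h$ be the symmetric one-particle matrix with entries
\beq
h_{2x-1,2x}=-M_x,\qquad h_{2x,2x+1}=-1,\qquad h_{2x,2x}=-h_{2x-1,2x-1}=\Pi_x,
\eeq
and antiperiodic boundary conditions. As $h$ is traceless, the mean-field energy per flavor is
\beq
\mathcal{E}[M,\Pi]=\frac1u\sum_x\big[(M_x-\mu)^2+\Pi_x^2\big]-\frac12\Tr|h|.
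\eeq
Let $h_0$ and $\mathcal{E}_0$ correspond to the constant fields $(M_0,\Pi_0)$, and set
\beq
F(p,p')=(p^2-\Pi_0^2)^2+(p'^2-\Pi_0^2)^2+(p-p')^2.
\eeq
We claim that, uniformly over fields with $|M_x-\mu|\leq u$ and $|\Pi_x|\leq u$,
\beq
\label{eq:coercive}
\mathcal{E}[M,\Pi]\geq\mathcal{E}_0+c\sum_xF(\Pi_x,\Pi_{x+1})-o(L).
\eeq

The idea of regarding $\Tr|h|$ as a concave function of $h^2$ is due to Kennedy and Lieb~\cite{kl}. We need it with a remainder. Let $A=|h_0|$, which is invertible, and $Q=h^2-h_0^2$. Expanding the product in $R$ below shows that
\beq
\Tr|h|=\Tr A+\tfrac12\Tr(A^{-1}Q)-\tfrac12R,\qquad R=\Tr\big[(|h|-A)A^{-1}(|h|-A)\big].
\eeq
We have $Q=|h|(|h|-A)+(|h|-A)A$ and $\|h\|,\|A\|\leq C$. Therefore
\beq
R\geq\|A\|^{-1}\Tr(|h|-A)^2\geq c\,\Tr Q^2,
\eeq
with a constant that does not depend on the gap of $h_0$.

Write $\rho_x=M_x^2+\Pi_x^2$. Apart from transposes and boundary signs, the non-zero entries of $Q$ are
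\beq
Q_{2x-1,2x-1}=Q_{2x,2x}=\rho_x-\rho_0,\quad Q_{2x-1,2x+1}=Q_{2x-2,2x}=M_x-M_0,\quad Q_{2x,2x+1}=\Pi_{x+1}-\Pi_x.
\eeq
The matrix $A^{-1}$ does not connect even and odd sites, and it acts on each sublattice as $1/\epsilon_k$. Replacing its momentum sums by integrals, we obtain
\beq
\mathcal{E}-\mathcal{E}_0=\sum_x\big[(\rho_x-\rho_0)\partial_\rho V+(M_x-M_0)\partial_MV\big]+\frac R4+o(L),
\eeq
with the derivatives~\eqref{eq:dV} evaluated at the minimizer. Each bracket is non-negative, because $(\rho_x,M_x)$ belongs to the convex set on which $V$ was minimized. Finally,
\beq
\Tr Q^2=\sum_x\big[2(\rho_x-\rho_0)^2+4(M_x-M_0)^2+2(\Pi_{x+1}-\Pi_x)^2\big],
\eeq
and $\Pi_x^2-\Pi_0^2=(\rho_x-\rho_0)-(M_x+M_0)(M_x-M_0)$. This proves Eq.~\eqref{eq:coercive}.

\subsubsection{From classical fields to an operator inequality}

Let $E_0$ be the groundstate energy. We now show that, for sufficiently large $L$,
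\beq
\label{eq:operator}
H-E_0\geq cN\sum_xF(p_x,p_{x+1})-CL.
\eeq
For real numbers $y_x,z_x$, set $M_x=\mu+uy_x/2N$ and $\Pi_x=uz_x/2N$. Completing the squares in Eq.~\eqref{eq:H} gives
\beq
\label{eq:square}
H=\sum_nc_n^\dagger h\,c_n+\frac Nu\sum_x\big[(M_x-\mu)^2+\Pi_x^2\big]-\frac u{4N}\sum_x\big[(S_x-y_x)^2+(P_x-z_x)^2\big].
\eeq
The first two terms together have lowest eigenvalue $N\mathcal{E}[M,\Pi]$ on Fock space. The last term is non-positive, so the half-filled Fermi sea of $h_0$ is a trial state giving $E_0\leq N\mathcal{E}_0$.

For the lower bound, we choose $y,z$ by measuring first $P_x$ and then $S_x$ with resolution $\sqrt N$. This is a variant of IMS localization~\cite{ims} for two non-commuting observables. Fix a smooth, real, even function $\chi$ supported in $[-1,1]$ with $\int\chi^2=1$, and define
\beq
\chi_N(y)=N^{-1/4}\chi(y/\sqrt N),\qquad K_{yz}=\prod_x\chi_N(S_x-y_x)\,\chi_N(P_x-z_x).
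\eeq
Then $\int\dd y\,\dd z\,K_{yz}^\dagger K_{yz}=1$. Only outcomes with $|y_x|,|z_x|\leq2N$ occur, so Eq.~\eqref{eq:coercive} applies to all of them. By Plancherel's theorem, for a Hermitian operator $B$,
\beq
\Phi_B(O):=\int\dd y\,\chi_N(B-y)\,O\,\chi_N(B-y)=\mathbb{E}_k\big[\ee^{\ii kB}O\ee^{-\ii kB}\big],
\eeq
where $k$ is a symmetric random variable of variance $\|\chi'\|_2^2/N$.

{\it (i) Energy added by the measurement:} Taylor's formula gives $\|\Phi_B(O)-O\|\leq C\|[B,[B,O]]\|/N$. Let $B$ be $S_x$ or $P_x$, and let $O$ be a local term of $H$. Bilinears of different flavors commute, so the double commutator has norm at most $CN$. Each $O$ is affected by at most four of the maps $\Phi_B$, and all of them are contractions. Hence
\beq
\label{eq:disturb}
\Big\|\int\dd y\,\dd z\,K_{yz}^\dagger HK_{yz}-H\Big\|\leq CL.
\eeq

{\it (ii) Fluctuations left by the measurement:} Let $\psi$ be a unit vector. The support of $\chi_N$ gives $\|(S_x-y_x)K_{yz}\psi\|^2\leq N\|K_{yz}\psi\|^2$. For $P_x$, let $\psi_z=\prod_{x'}\chi_N(P_{x'}-z_{x'})\psi$. Since $\|[S_x,P_x]\|\leq2N$,
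\beq
\int\dd y\,\|(P_x-z_x)K_{yz}\psi\|^2=\mathbb{E}_k\|(P_x-z_x)\ee^{-\ii kS_x}\psi_z\|^2\leq\mathbb{E}_k\big(\sqrt N+2N|k|\big)^2\|\psi_z\|^2\leq CN\|\psi_z\|^2.
\eeq
Evaluated in $K_{yz}\psi$ and integrated over the outcomes, the last term of Eq.~\eqref{eq:square} is thus at least $-CL$.

Take $L$ so large that $N$ times the error in Eq.~\eqref{eq:coercive} is below $L$. Equations~\eqref{eq:coercive}, \eqref{eq:square} and~\eqref{eq:disturb} then yield
\beq
\av{\psi|H|\psi}\geq N\mathcal{E}_0+cN\int\dd z\,\|\psi_z\|^2\sum_xF(\Pi_x,\Pi_{x+1})-CL.
\eeq
In $\psi_z$, the eigenvalues of $p_x$ lie within $u/(2\sqrt N)$ of $\Pi_x$. There $F(\Pi_x,\Pi_{x+1})\geq\frac12F(p_x,p_{x+1})-C/N$, which proves Eq.~\eqref{eq:operator}. Taking its groundstate expectation and using translation invariance, we also get
\beq
\label{eq:modulus}
\av{(p_x^2-\Pi_0^2)^2}\leq C/N.
\eeq

\subsubsection{World lines and long-range order}

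If $\Pi_0<N^{-1/5}$, Eq.~\eqref{eq:modulus} gives $|\av{p_0p_r}|\leq\av{p_0^2}\leq\Pi_0^2+CN^{-1/2}$, which implies Eq.~\eqref{eq:thm1}. Assume from now on that $\Pi_0\geq N^{-1/5}$. It remains to control the sign of $p_x$.

{\it (i) Reflection positivity:} A Jordan-Wigner transformation of each flavor turns $H$ into a periodic ring of hard-core bosons. Indeed, with an even number $L$ of fermions per flavor, the sign of the string cancels the antiperiodic boundary condition. In the occupation basis, $H=H_{\rm d}-W$, where $H_{\rm d}$ is diagonal and $W$ is off-diagonal, has non-negative entries, and satisfies $\|W\|\leq CNL$. The Dyson expansion of $\Tr\ee^{-\beta H}$ in $W$ therefore defines, for every $N$, a probability measure $\mathbb{P}$ on occupation histories that are periodic in the imaginary time $t$. Each $p_x$ is diagonal, and becomes a random function $p_x(t)$.

The law of $p_x(t)$ is reflection positive in both directions. For a reflection in time, fix the configurations on the two invariant time slices. Since $H$ is real and symmetric, the two halves contribute equal factors.

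For a reflection through two opposite inter-cell bonds, let $\vartheta$ be the geometric reflection combined with the exchange of particles and holes. It maps $S_x$ and $P_x$ to the same operators in the reflected cell, with no change of sign. We can write
\beq
H=H_++\vartheta H_+-\sum_\alpha B_\alpha\,\vartheta B_\alpha,
\eeq
where $H_+$ is real and acts on one half, and the $B_\alpha$ are the creation and annihilation operators at the two ends of that half. Expand in the last sum. Fix the times and labels of its insertions, as well as the number of particles of each flavor in one half at $t=0$. At half filling, these numbers equal the numbers of holes in the other half. The two halves then again contribute equal factors. In both cases, $\mathbb{E}[f\,\vartheta f]\geq0$ for any real functional $f$ of one half.

A block is a set $\{x,x+1\}\times[j\delta,(j+1)\delta]$, where $\delta$ will be fixed below. We take $\beta\in2\delta\mathbb{N}$ with $\beta\geq\max(N,L\delta)$. The blocks with even $x$ form one tiling of space-time and those with odd $x$ form another, each with $n_{\rm b}=L\beta/2\delta$ blocks. We use the chessboard estimate~\cite{fils}. It states that, for reflection-symmetric events $\mathcal{B}_i$ placed in distinct blocks of one tiling,
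\beq
\mathbb{P}\Big(\bigcap_i\mathcal{B}_i\Big)\leq\prod_i\zeta(\mathcal{B}_i),\qquad \zeta(\mathcal{B})=\mathbb{P}(\mathcal{B}\text{ occurs in every block of the tiling})^{1/n_{\rm b}}.
\eeq

{\it (ii) Bad blocks:} Call a block fast if the total variations of $p_x$ and $p_{x+1}$ in it add up to at least $\Pi_0/2$. Call it costly if $F(p_x,p_{x+1})\geq F_0:=\min(\Pi_0^4/4,\Pi_0^2)$ at all of its times. A block that is fast or costly is bad, and any other block is good.

A good block contains a time at which $F<F_0$. At that time $p_x$ and $p_{x+1}$ have equal signs and moduli above $\Pi_0/2$. As the block is not fast, both keep this sign throughout. Neighboring good blocks share a point, so their signs agree.

A jump of the history contributes at most $2u/N$ to the sum of the variations of all $p_x$. The total number $\mathcal{J}$ of jumps obeys
\beq
\mathbb{E}\,\ee^{\mathcal{J}}=\frac{\Tr\ee^{-\beta[H-(\ee-1)W]}}{\Tr\ee^{-\beta H}}\leq\ee^{CNL\beta}.
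\eeq
Markov's inequality gives $\zeta({\rm fast})\leq\exp(-N\Pi_0/4G+CN\delta)$. From Eq.~\eqref{eq:operator} and $\beta\geq N$,
\beq
\mathbb{E}\exp\Big(cN\int_0^\beta\dd t\sum_xF\Big)=\frac{\Tr\ee^{-\beta(H-cN\sum_xF)}}{\Tr\ee^{-\beta H}}\leq4^{NL}\ee^{CL\beta}\leq\ee^{(C+\log4)L\beta},
\eeq
so that $\zeta({\rm costly})\leq\exp(-cNF_0\delta+C\delta)$. We choose $\delta$ to be a small constant times $\Pi_0$. Since $F_0\geq c\Pi_0^4$ and $\Pi_0\leq G$,
\beq
\zeta:=\zeta({\rm fast})+\zeta({\rm costly})\leq C\ee^{-cN\Pi_0^5}.
\eeq
Among any $n$ blocks, at least $n/2$ belong to one tiling. They are thus all bad with probability at most $\zeta^{n/2}$.

{\it (iii) Peierls argument:} Label the blocks by $(x,j)$, and group the bad ones into clusters connected through nearest or diagonal neighbors. Suppose that $(0,0)$ and $(r,0)$ are not joined by a path of good blocks. Then some block $(x,0)$ with $0\leq x\leq r$ lies in a cluster of at least $\max\{1,\min(x,r-x)\}$ blocks. Indeed, a smaller cluster neither winds around the torus nor encloses an end point, so it can be bypassed along its outer boundary.

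There are at most $C^n$ connected sets of $n$ blocks through a given block. Summing over $x$, the probability that $p_0$ and $p_r$ differ in sign at $t=0$ is at most $C\sqrt\zeta$, uniformly in $r$ and $\beta$. (The sum converges for small $\zeta$, and otherwise the bound is trivial.) Now let $\beta\to\infty$. By Eq.~\eqref{eq:modulus}, $p_x-\Pi_0\,{\rm sgn}\,p_x$ has mean square at most $C/(N\Pi_0^2)$, where we set ${\rm sgn}\,0=1$. Therefore
\beq
\big|\av{p_0p_r}-\Pi_0^2\big|\leq C\Pi_0^2\,\ee^{-cN\Pi_0^5}+\frac{C}{\sqrt N}+\frac{C}{N\Pi_0^2}\leq CN^{-2/5}.
\eeq
This completes the proof of Theorem 1.

\subsection{Phase diagram for a single flavor}
\label{sec:one}

\subsubsection{Mapping to a ferromagnetic Ashkin-Teller chain}

We use the mapping between bond-alternating XXZ and Ashkin-Teller chains of Refs.~\cite{kdk}. Let $X_j,Y_j,Z_j$ be the Jordan-Wigner spins of the open chain. For odd $j$, set $e_j=X_jX_{j+1}$ and $f_j=Y_jY_{j+1}$, and interchange these definitions for even $j$. Then $e_j$ anticommutes with $e_{j\pm1}$, $f_j$ anticommutes with $f_{j\pm1}$, and all other pairs commute. Also, $e_jf_j=-Z_jZ_{j+1}$.

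The products $\prod_xe_{2x-1}=\prod_jX_j$ and $\prod_xf_{2x-1}=\prod_jY_j$ are conserved. In the sector where both equal one, define
\beq
\sigma_x=\prod_{y\leq x}e_{2y-1},\qquad\hat\sigma_x=e_{2x},\qquad\tau_x=\prod_{y\leq x}f_{2y-1},\qquad\hat\tau_x=f_{2x}.
\eeq
For $1\leq x<L$, these are Ising spins $\sigma_x,\tau_x$ and their flips $\hat\sigma_x,\hat\tau_x$. The spins at $x=0$ and $x=L$ are fixed to $+1$. With $s_x=\sigma_x\tau_x$, we have $v_x=s_{x-1}s_x$ and $d_x=\hat\sigma_x\hat\tau_x$. Since $S_x^2=P_x^2=(1+v_x)/2$, Eq.~\eqref{eq:H} becomes, up to a constant,
\beq
\label{eq:AT}
H=-\frac\mu2\sum_x\big(\sigma_{x-1}\sigma_x+\tau_{x-1}\tau_x\big)-\frac u4\sum_xs_{x-1}s_x-\frac12\sum_x\big(\hat\sigma_x+\hat\tau_x\big).
\eeq

The groundstates of the two descriptions coincide. By the Perron-Frobenius theorem, the half-filled groundstate is unique and positive in the occupation basis, which places it in the above sector. Conversely, the groundstate of Eq.~\eqref{eq:AT} is unique and positive in the $\sigma,\tau$ basis. It is an eigenvector of $(\sum_jZ_j)^2$, and it overlaps with the all-plus state, which has one fermion per cell. It is therefore half filled.

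Let $U,U'$ denote products of spins, and $\hat U,\hat U'$ products of flips. Consider any Hamiltonian $-\sum J_UU-\sum\hat J_{\hat U}\hat U$ with non-negative couplings. The Griffiths-Ginibre inequalities~\cite{blu} state that $\av{UU'}\geq\av U\av{U'}\geq0$, and that $\av U$ is non-decreasing in every $J$ and non-increasing in every $\hat J$. The same holds with spins and flips interchanged. We collect their consequences.

{\it (i) Monotonicity and clustering:} Fixing a spin to $+1$ amounts to an infinite coupling $J$. Hence $\av U$ and $\av{\hat U}$ are monotone in the size of the chain, and have translation-invariant limits. If $U'$ is translated far from $U$, then $\av{UU'}\to\av U\av{U'}$. Here the lower bound is the Griffiths inequality, and the upper bound follows by fixing spins in between. With $m_s=\av{s_x}$ and $m_\sigma=\av{\sigma_x}$, we obtain
\beq
O_{\rm triv}=m_s^2,\qquad m_s\geq m_\sigma^2,
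\eeq
and the variance of the average of $s_x$ or $\sigma_x$ over $k$ consecutive sites vanishes as $k\to\infty$. Moreover, $m_s$ and $m_\sigma$ are non-decreasing in both $\mu$ and $u$, whereas $O_{\rm top}$ is non-increasing in both.

{\it (ii) Comparison with Ising chains:} A transverse-field Ising chain with plus boundary conditions is magnetized when its coupling exceeds its field, and is not when the field exceeds the coupling~\cite{ising}. Setting $u=0$ gives coupling $\mu/2$ and field $1/2$ for $\sigma$. Fixing all $\tau_x=1$ gives coupling $\mu/2+u/4$ and field $1/2$. At $\mu=0$, each $d_x$ is conserved and equals one in the groundstate, which leaves a chain for $s$ with coupling $u/4$ and field $1$. Thus
\beq
\label{eq:compare}
m_\sigma>0\ \text{ if }\mu>1,\qquad m_\sigma=0\ \text{ if }\mu+u/2<1,\qquad m_s>0\ \text{ if }u>4.
\eeq
The last threshold is the exactly solvable point found in Ref.~\cite{creutz}.

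{\it (iii) Order excludes disorder:} The string $D_r=d_0\cdots d_{r-1}$ anticommutes with $\bar\sigma=(\sigma_0+\dots+\sigma_{r-1})/r$. From $\av{D_r\bar\sigma+\bar\sigma D_r}=0$ and the Cauchy-Schwarz inequality, $m_\sigma\av{D_r}\leq({\rm Var}\,\bar\sigma)^{1/2}\to0$. We find a constraint of the type studied in Ref.~\cite{levin},
\beq
\label{eq:exclude}
m_\sigma>0\quad\Longrightarrow\quad O_{\rm top}=0.
\eeq

\subsubsection{The Aoki phase as a coexistence of string orders}

Since $P_x=-Z_{2x}(1+v_x)/2$, the pseudoscalar correlator is
\beq
\label{eq:PP}
P_0P_r=\tfrac14(s_{-1}+s_0)(s_{r-1}+s_r)D_r.
\eeq
It mixes spins and flips, so the Griffiths-Ginibre inequalities do not apply to it. An upper bound is nevertheless immediate. The groundstate has non-negative amplitudes both in the basis of spins and in the basis where the flips are diagonal. Hence $|\av{U\hat U'}|\leq\min(\av U,\av{\hat U'})$, and $O_{\rm A}\leq\min(O_{\rm triv},O_{\rm top})$.

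For the converse, we prove that any product $\Gamma$ of operators $v_y$ and $d_y$ satisfies
\beq
\label{eq:remove}
\av\Gamma\geq0,\qquad \av\Gamma\geq\frac{u}{64+4u}\,\av{v_x\Gamma}^3.
\eeq
Work in a finite chain at inverse temperature $\beta\geq1$, and expand $\Tr\Gamma\ee^{-\beta H}$ in the vertices $(u/4)v_y$. At $u=0$, the $\sigma$ and $\tau$ chains are identical and decoupled. Both $\Gamma$ and $v_y$ are tensor squares of real matrices, so every term of the expansion is the square of a real trace. This is the positivity known from sign-free simulations of spinless fermions~\cite{sign}. After division by $\Tr\ee^{-\beta H}$, the terms define a positive measure $\nu$ on vertex configurations, with total mass $\nu(1)=\av\Gamma$.

Let $\eta=\av{v_x\Gamma}$, which we may assume to be positive. Let $\mathcal{N}$ count the vertices in cell $x$ at times $t\in[0,\eta/4]$. Then
\beq
\nu(\mathcal{N})=\frac u4\int_0^{\eta/4}\dd t\,\gamma(t),\qquad \gamma(t)=\frac{\Tr\big[\Gamma\ee^{-(\beta-t)H}v_x\ee^{-tH}\big]}{\Tr\ee^{-\beta H}}.
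\eeq
We have $\gamma(0)=\eta$, and H\"older's inequality for traces gives $|\gamma|\leq1$ and $|\gamma'|\leq\|[H,v_x]\|\leq4$. Thus $u\eta^2/32\leq\nu(\mathcal{N})\leq u\eta/16$. The analogous formula with two insertions gives $\nu(\mathcal{N}(\mathcal{N}-1))\leq(u\eta/16)^2$. By the Cauchy-Schwarz inequality and $\eta\leq1$,
\beq
\av\Gamma\geq\frac{\nu(\mathcal{N})^2}{\nu(\mathcal{N}^2)}\geq\frac{(u\eta^2/32)^2}{(u\eta/16)(1+u/16)}=\frac{u\eta^3}{64+4u}.
\eeq
Letting $\beta\to\infty$ and then $L\to\infty$ proves Eq.~\eqref{eq:remove}.

Suppose now that $m_s>0$ and $O_{\rm top}>0$. Define $\bar s_-=k^{-1}\sum_{i=1}^ks_{-i}$ and $\bar s_+=k^{-1}\sum_{j=1}^ks_{r+j}$. These operators commute with $D_r$, and
\beq
\big|\av{\bar s_-\bar s_+D_r}-m_s^2\av{D_r}\big|\leq2({\rm Var}\,\bar s_-)^{1/2}.
\eeq
Fix $k$, independent of $r$, so large that the right side is below $m_s^2O_{\rm top}/4$. For every large $r$, there are then $i,j\leq k$ with $\av{s_{-i}s_{r+j}D_r}\geq m_s^2O_{\rm top}/2$.

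This operator equals $s_0s_rD_r$ times at most $2k$ factors $v_x$. Removing them one at a time with Eq.~\eqref{eq:remove} bounds $\av{s_0s_rD_r}$ from below by a positive number independent of $r$. The other three terms in Eq.~\eqref{eq:PP} have non-negative expectations, again by Eq.~\eqref{eq:remove}. Hence $O_{\rm A}>0$, which proves part (i) of Theorem 2.

\subsubsection{Weak interactions: a direct transition}

Let $\Delta\leq1$. We use the random-cluster representation of Refs.~\cite{pv} and the decision-tree method of Duminil-Copin, Raoufi and Tassion~\cite{drt}. These were combined for the isotropic classical model in Ref.~\cite{adg}.

{\it (i) Random clusters:} Trotterize Eq.~\eqref{eq:AT} with time step $\varepsilon$, where $1/\varepsilon\in\mathbb{N}$, in a space-time box $\Lambda_n=[-n,n]^2$ with plus boundary conditions. Let $1_\sigma$ and $1_\tau$ indicate that the respective spins agree across an edge. Up to constant factors, horizontal and vertical edges have the weights
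\beq
(1+w_11_\sigma)(1+w_11_\tau)(1+w_21_\sigma1_\tau)\qquad\text{and}\qquad(1+w_31_\sigma)(1+w_31_\tau),
\eeq
with $w_1=\ee^{\varepsilon(\mu-u/2)}-1$, $w_2=\ee^{\varepsilon u}-1$ and $w_3=\coth(\varepsilon/2)-1$. The condition $\Delta\leq1$ is precisely $w_1\geq0$.

Expand each factor with $w_b>0$ using a binary variable $\omega_b$, which opens the edge for $\sigma$, for $\tau$, or for both. Summing over the spins gives the measure
\beq
\phi_{\Lambda_n}(\omega)\propto2^{k_\sigma(\omega)+k_\tau(\omega)}\prod_bw_b^{\omega_b},
\eeq
where $k_\sigma$ and $k_\tau$ count the clusters of each type, with the boundary wired. Cluster numbers are supermodular, so $\phi$ satisfies the FKG lattice condition. It is thus monotonic and positively associated, and the probability of an increasing event decreases as the box grows~\cite{grimmett}.

The expectation of $\sigma_0$ is the probability that the origin is $\sigma$-connected to the boundary. That of $s_0$ requires connections of both types. Consequently,
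\beq
\label{eq:same}
m_\sigma^2\leq m_s\leq m_\sigma\qquad(\Delta\leq1).
\eeq
Together with Eq.~\eqref{eq:exclude}, this shows that the two string orders cannot coexist, so $O_{\rm A}=0$. It remains to exclude an interval of masses on which both vanish.

{\it (ii) Exponential decay:} Multiply all the $w_b$ by $\ee^\lambda$, with $|\lambda|\leq1$. In the limit $\varepsilon\to0$, this multiplies $\mu$ and $u$ by $\ee^\lambda$ and the transverse field by $\ee^{-\lambda}$. The groundstate is then that of Eq.~\eqref{eq:AT} at the point $\ee^{2\lambda}(\mu,u)$ of the same ray.

Let $\mathcal{A}_n$ be the event that the origin is $\sigma$-connected to $\partial\Lambda_n$. Set $\theta_n=\phi_{\Lambda_{2n}}(\mathcal{A}_n)$ and $\theta_0=1$. Theorem 1.1 of Ref.~\cite{drt} applies to any monotonic measure, any increasing event $\mathcal{A}$, and any decision tree that determines $\mathcal{A}$. It states that
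\beq
{\rm Var}(1_{\mathcal{A}})\leq\sum_b\delta_b\,{\rm Cov}(1_{\mathcal{A}},\omega_b),
\eeq
where $\delta_b$ is the probability that the tree queries $\omega_b$.

For each $1\leq k\leq n$, the event $\mathcal{A}_n$ is determined by exploring the $\sigma$-clusters of $\partial\Lambda_k$ inside $\Lambda_n$. A variable is queried only if an end point of its edge is $\sigma$-connected to $\partial\Lambda_k$. If that end point lies at distance at least $j$ from $\partial\Lambda_k$, with $j\leq n/2$, comparison of boxes bounds this probability by $\theta_j$. The sum of $\delta_b$ over the $n$ trees is therefore at most an absolute constant times $\sum_{j<n}\theta_j$. Since $\dd\theta_n/\dd\lambda=\sum_b{\rm Cov}(1_{\mathcal{A}_n},\omega_b)$,
\beq
\label{eq:osss}
\frac{\dd\theta_n}{\dd\lambda}\geq c\,\frac{n}{\sum_{j<n}\theta_j}\,\theta_n(1-\theta_n),
\eeq
with $c>0$ independent of $\varepsilon$.

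At fixed $n$, normalize the weights by that of the configuration with all vertical variables open and all horizontal ones closed. The configurations that differ from it in $l$ variables have total absolute weight at most $C_n^l/l!$, uniformly in $\varepsilon$ and in complex $|\lambda|\leq2$. For each $l$, their sums converge to integrals over the times of these differences. Hence $\theta_n$ and its derivative converge as $\varepsilon\to0$, and Eq.~\eqref{eq:osss} holds in continuous time. There, $1-\theta_n\geq1-\theta_1$ is bounded away from zero.

We can now apply Lemma 3.1 of Ref.~\cite{drt}. It states that a convergent sequence of bounded increasing functions with $\theta_n'\geq cn\theta_n/\sum_{j<n}\theta_j$ has a threshold in $\lambda$. Below it $\theta_n$ decays exponentially in $n$, and above it $\lim_n\theta_n>0$. In our case, $\lim_n\theta_n\leq\lim_n\phi_{\Lambda_n}(\mathcal{A}_n)=m_\sigma$. So, if $m_\sigma$ vanishes at some point of a ray, then $\theta_n$ decays exponentially at every smaller $\mu$ on that ray.

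{\it (iii) Topological string order:} Let $I=\{0,\dots,r-1\}$. Inserting $\prod_{x\in I}\hat\sigma_x$ at $t=0$ replaces $1_\sigma$ by $1-1_\sigma$ on the vertical edges just above $I$. Its expectation is therefore the probability that no $\sigma$-cycle uses an odd number of those edges.

This is guaranteed if no point $(x,0)$ with $x\in I$ is $\sigma$-connected to distance ${\rm dist}(x,I^{\rm c})$. Indeed, a cycle through such a point then avoids the boundary and crosses the row of vertical edges an even number of times, always above $I$. These conditions are decreasing events. The Griffiths inequality for flips and positive association thus give
\beq
\av{D_r}\geq\Big\langle\prod_{x\in I}\hat\sigma_x\Big\rangle^2\geq\prod_{n\geq1}(1-\theta_n)^4.
\eeq
The right side is positive when $\theta_n$ decays exponentially. By Eq.~\eqref{eq:same}, $m_s$ and $m_\sigma$ have the same threshold on the ray. We conclude that $O_{\rm top}$ is positive below this threshold, and by Eq.~\eqref{eq:exclude} it vanishes above.

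\subsubsection{Strong interactions: persistence of the topological string}

We now prove that, for every $u>0$,
\beq
\label{eq:peierls}
O_{\rm top}\geq1-\frac{2q^2}{(1-q^2)^2}\qquad\text{whenever}\quad q:=4\mu\sqrt{u^2+4}<1.
\eeq
In particular, $O_{\rm top}\geq1/9$ for $q\leq1/2$.

Use the dual representation, with two Ising spins $\xi_x,\xi'_x$ per cell and free ends. Here $e_{2x}=\xi_x\xi_{x+1}$ and $f_{2x}=\xi'_x\xi'_{x+1}$, while $e_{2x-1}$ and $f_{2x-1}$ flip $\xi_x$ and $\xi'_x$. The groundstate is positive, and hence even under both global flips, so it lies in the sector considered above. Take $\xi_x$ and $b_x=\xi_x\xi'_x$ as independent spins, with flips $\hat\xi_x$ and $\hat b_x$. Then $D_r=b_0b_r$ and
\beq
H=-\sum_x\frac{1+b_xb_{x+1}}2\,\xi_x\xi_{x+1}-\frac u4\sum_x\hat\xi_x-\mu\sum_x\hat b_x\,\frac{1+\hat\xi_x}2.
\eeq

We project onto the groundstate from times $\pm T\to\pm\infty$, starting from the state with all $\hat\xi_x=1$ and with the $b_x$ in the symmetric superposition of the two aligned configurations. Expand in $\mu$. A history of $b$ with $n$ flips has weight $\mu^n\mathsf{Z}[b]$, where $\mathsf{Z}[b]$ is the partition function of a ferromagnetic space-time Ising model for $\xi$. In this model, the bond $(x,x+1)$ is switched off whenever $b_x\neq b_{x+1}$. The time line of $\xi_x$ is cut by the projector $(1+\hat\xi_x)/2$ at each flip of $b_x$.

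The domain walls of $b$ form disjoint contours. Each consists of horizontal unit steps, which are the flips, alternating with vertical segments. No flip of the two adjacent spins occurs inside a vertical segment. Erasing a contour removes its projectors and switches on the bond along each of its vertical segments.

Removing a projector cannot decrease $\mathsf{Z}$, because all matrix elements are non-negative in the $\hat\xi$ basis. Switching on a bond for a time $\ell$ multiplies $\mathsf{Z}$ by the expectation of $\exp\int\dd t\,\xi_x\xi_{x+1}$. By the Griffiths inequalities, this factor can only decrease if we remove all other bonds and cut the two lines at both ends of the segment. What remains involves only the two states with $\hat\xi_x=\hat\xi_{x+1}$. The factor is thus at least
\beq
\left[\exp\ell\begin{pmatrix}0&1\\1&-u\end{pmatrix}\right]_{11}\geq\frac{\ee^{\kappa\ell}}{1+\kappa^2},\qquad\kappa=\frac{\sqrt{u^2+4}-u}{2}.
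\eeq
A given contour with $n$ flips and vertical segments $\ell_i$ therefore occurs with probability density at most $[\mu(1+\kappa^2)]^n\prod_i\ee^{-\kappa\ell_i}$.

Consider the closed contours with $n$ flips that cross $t=0$ at a given bond, and follow them upwards from there. The first piece integrates to $1/\kappa$. Each flip has two directions, and each of the $n-1$ complete segments contributes $2/\kappa$. As $\kappa+\kappa^{-1}=\sqrt{u^2+4}$, the total is at most $q^n/2$.

A contour surrounding a given point has even $n$, and crosses $t=0$ at one of the first $n/2$ bonds to its right. The probability that a closed contour surrounds $(0,0)$ or $(r,0)$ is thus at most
\beq
2\sum_{n\ {\rm even}}\frac n2\,\frac{q^n}{2}=\frac{q^2}{(1-q^2)^2}.
\eeq
A contour that passes between these points and reaches an end of the chain has at least $L/2-r-1$ flips. The same counting bounds such contours by the tail of $\sum_nnq^n$, times a factor independent of $L$, so they do not contribute as $L\to\infty$. In the absence of all these contours, $b_0=b_r$. This proves Eq.~\eqref{eq:peierls}.

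\subsubsection{Phase boundaries and their meeting point}

On the ray $\Delta$, define $\mu_1=\inf\{\mu:O_{\rm triv}>0\}$ and $\mu_2=\sup\{\mu:O_{\rm top}>0\}$. By monotonicity, these are thresholds as described in part (ii). Both are at most one, by Eqs.~\eqref{eq:compare} and~\eqref{eq:exclude}, and $\mu_2>0$ by Eq.~\eqref{eq:peierls}. For $\Delta\leq1$, Eqs.~\eqref{eq:compare} and~\eqref{eq:same} give $\mu_1>0$. For $\Delta\geq1$ and $u<1$, the same equations give
\beq
\label{eq:lower}
m_s(\mu,u)\leq m_s(u/2,u)\leq m_\sigma(u/2,u)=0,
\eeq
so that $\mu_1>0$ here too.

Monotonicity in $u$ at fixed $\mu$ shows that $\mu_i(\Delta)$ is non-increasing. Monotonicity in $\mu$ at fixed $u$ shows that $\Delta\mu_i(\Delta)$ is non-decreasing. Together these imply continuity, which proves part (ii). Part (iii) follows from the analysis of $\Delta\leq1$ and from Eq.~\eqref{eq:lower}.

Part (iv) follows from part (i) and Eqs.~\eqref{eq:compare} and~\eqref{eq:peierls}. Indeed, the ray $\Delta$ crosses $u=4$ at $\mu=2/\Delta$, and $q<1/2$ at that point if $\Delta>32\sqrt5$.

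Finally, let
\beq
\Delta_{\rm t}=\inf\{\Delta:\mu_1(\Delta)<\mu_2(\Delta)\}\in[1,32\sqrt5].
\eeq
By continuity, $\mu_1(\Delta_{\rm t})=\mu_2(\Delta_{\rm t})=:\mu_{\rm t}$. The coupling $u_{\rm t}=2\Delta_{\rm t}\mu_{\rm t}$ is at least $1$ by Eq.~\eqref{eq:lower}, and at most $4$ by Eq.~\eqref{eq:compare}. The open regions $\mu<\min(\mu_1,\mu_2)$, $\mu>\max(\mu_1,\mu_2)$ and $\mu_1<\mu<\mu_2$ lie in the topological, trivial and Aoki phases respectively. All three have $(\mu_{\rm t},u_{\rm t})$ in their closure. This completes the proof of Theorem 2.

\section{Conclusions and Outlook}
\label{sec:conc}

We have proved that the large-$N$ condensate of the GNW Hamiltonian gives the true long-range order up to an error $O(N^{-2/5})$, with the thermodynamic limit taken first. The Aoki phase extends down to $g^2=O(1/\log N)$, so the tri-critical point proposed in Ref.~\cite{gnw} does not exist at $N=\infty$. For $N=1$, the case relevant to the cold-atom proposal of that work, we have proved that the three phases do meet at a coupling $1\leq g^2\leq4$. The transition is direct for $g^2\leq2|1+ma|$, and an Aoki phase is present at every $g^2>4$. This last fact distinguishes continuous time from the isotropic Euclidean lattice, where the numerical results of Ref.~\cite{kong} indicate that the Aoki phase ends at strong coupling.

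Several questions remain open. We have not determined the order or the universality class of the transitions, so the central charges reported in Ref.~\cite{gnw} are not proved here. For $N=1$ and $1<\Delta\leq32\sqrt5$, we have not excluded that the two boundaries meet more than once, or that they enclose a region with neither string order. For fixed $N\geq2$, Theorem 1 does not decide whether the Aoki phase reaches $g^2=0$. Settling this would require control of the model all the way to its continuum limit.

\end{document}
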